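\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title{The asymptotic number of involutive lines on projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal number of lines tangent to a contact distribution and contained in a
smooth complex surface of degree $d$ in $\PP^3$ is asymptotic to $d^2$, with a power saving in
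the error term. We also lower the bound $3d^2-4d$ of Falla Luza and Pereira in every degree,
and we prove that their bound for pairwise disjoint involutive $m$-planes is sharp in every
dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Involutive lines}
A line in $\PP^3=\PP(\C^4)$ is involutive, with respect to a symplectic form on $\C^4$, if it
comes from a Lagrangian plane. Equivalently, it is tangent to the associated contact
distribution. Surfaces containing such lines were studied in \cite{LPPW}. Let $\ell_i(d)$ be the
maximal number of involutive lines on a smooth surface of degree $d\ge3$. Falla Luza and Pereira
\cite[Theorem 2]{FP} proved that
\[
\ell_i(d)\le 3d^2-4d \qquad\text{and}\qquad 1\le\limsup_{d\to\infty}\frac{\ell_i(d)}{d^2}\le3 .
\]
We know of no later improvement. For comparison, Bauer and Rams \cite{BR} bound the number of
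all lines by $11d^2-30d+18$, while the Fermat surface contains $3d^2$ lines. Our main result
determines the leading term in the involutive case.

\begin{THM}\label{T:asymptotic}
For every $\eps>0$ there is a constant $C_\eps$ such that, for every $d\ge3$,
\[
d^2+d\le \ell_i(d)\le d^2+C_\eps\, d^{\,2-\frac1{17}+\eps}.
\]
In particular $\lim_{d\to\infty}\ell_i(d)/d^2=1$.
\end{THM}

We do not compute $C_\eps$. A different argument, based on the orbifold
Bogomolov--Miyaoka--Yau inequality, gives an explicit bound in every degree.

\begin{THM}\label{T:uniform}
For every $d\ge3$ one has $\ell_i(d)\le\frac83d^2-4d$. Equality holds for $d=3$, that is,
$\ell_i(3)=12$.
\end{THM}

Both theorems are proved in Section \ref{S:surfaces}. They leave open the exact value of
$\ell_i(d)$ for $d\ge4$, see Remark \ref{R:open}.

\subsection{Intersections of involutive lines}
The contact distribution induces on a smooth surface a foliation with about $d^3$
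singularities, and each involutive line passes through $d$ of them. This count was used in
\cite{FP} to bound collections of disjoint involutive lines. To remove the disjointness
assumption, we prove in Section \ref{S:intersections} that $n$ involutive lines have
$O(n^{25/17+\eps})$ intersections.

Any exponent smaller than $3/2$ would give the limit in Theorem \ref{T:asymptotic}.
Intersections of involutive lines correspond to tangencies of parabolas, for which the bound
of Ellenberg, Solymosi and Zahl \cite{ESZ} has exponent exactly $3/2$. For real parabolas, Chan
and Zheng \cite{CZ} recently obtained the exponent $13/9+\eps$. Our argument has the same
scheme as \cite[Section 3]{CZ}: the space of parabolas and the line of abscissas are
partitioned at the same time, and two parabolas touching a third one at nearby points must meet
nearby. Their proof uses the order of $\R$. Over $\C$ we work instead with nearest neighbor
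discs and Voronoi diagrams, and with the bounded degree partitions of Solymosi and Tao \cite{ST}.

\subsection{Disjoint involutive planes}
According to \cite[Theorem 3]{FP}, a smooth hypersurface of degree $d\ge3$ in $\PP^{2m+1}$
contains at most $(d-1)^{m+1}+1$ pairwise disjoint involutive $m$-planes. Sharpness is shown
there for $m=1$ by means of the surfaces of Rams \cite{Rams}, and is left open in higher
dimension. In Section \ref{S:planes} we extend Rams' construction.

\begin{THM}\label{T:planes}
For every $m\ge1$ and $d\ge3$ there is a smooth hypersurface of degree $d$ in $\PP^{2m+1}$
containing $(d-1)^{m+1}+1$ pairwise disjoint involutive $m$-planes.
\end{THM}

\section{Parabolas and discs}\label{S:parabolas}

\subsection{Involutive lines as parabolas}
Let $\cL$ be a finite set of involutive lines. Write $k_p$ for the number of lines of $\cL$
through a point $p$, and set
\[
I(\cL)=\sum_{k_p\ge2}(k_p-1).
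\]

Choose coordinates $(u,v)=(u_0,u_1,v_0,v_1)$ in which the symplectic form is
$du_0\wedge dv_0+du_1\wedge dv_1$. For a general such choice, the line $\{u=0\}$ meets no line
of $\cL$, and no point with $k_p\ge2$ lies on $\{u_0=0\}$. Each line of $\cL$ is then the graph
$v=\nabla Q(u)$ of the gradient of a binary quadratic form. We identify it with the polynomial
$f(x)=Q(1,x)$. Thus $\cL$ becomes a subset of the space $V\simeq\C^3$ of polynomials of degree
at most two.

A point of one of these lines is determined by its \emph{abscissa} $u_1/u_0$. Two distinct
lines $f$ and $h$ meet at a point of abscissa $\xi$ if and only if
\[
f-h=t(x-\xi)^2\qquad\text{for some } t\in\C^*.
\]
In this case we write $\xi=\xi(f,h)$.

\subsection{Tangency graphs}

\begin{dfn}
A tangency graph on $\cL$ is a simple graph with vertex set $\cL$ in which adjacent lines meet,
and in which distinct edges with a common vertex have distinct abscissas.
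\end{dfn}

At each point $p$ choose $\lfloor k_p/2\rfloor$ disjoint pairs of lines through $p$. This gives
a tangency graph whose number $E$ of edges satisfies
\begin{equation}\label{E:graph}
I(\cL)\le 2E .
\end{equation}

\begin{lemma}\label{L:neighbors}
In a tangency graph the following assertions hold.
\begin{enumerate}
\item Let $f\ne g$ be neighbors of $h$, and put $\xi=\xi(f,h)$ and $\eta=\xi(g,h)$. Then $g-f$
has a root $z$ with $|z-\xi|\le|\eta-\xi|$.
\item Three distinct vertices have at most two common neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h-f=t(x-\xi)^2$ and $h-g=t'(x-\eta)^2$, so that
\[
P:=g-f=t(x-\xi)^2-t'(x-\eta)^2 .
\]
Choose $w$ with $w^2=t/t'$ and $\re w\ge0$. Then $z=\xi+(\eta-\xi)/(1+w)$ is a root of $P$.
Since $|1+w|\ge1$, this proves (1).

Set $\disc(ax^2+bx+c)=b^2-4ac$. We have $\disc P=4tt'(\xi-\eta)^2\neq0$, and the polynomial
$\widehat P=P/\disc P$ satisfies $\widehat P(\xi)=-1/(4t)$. This value does not depend on $g$.
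Hence, if $g'$ is a third neighbor of $h$ and $P'=g'-f$, then $\xi$ is a root of
$\widehat P-\widehat{P'}$. This polynomial is nonzero, because $P\mapsto\widehat P$ is an
involution of $\{\disc\ne0\}$. So $f,g,g'$ leave at most two possibilities for $\xi(f,h)$, and
this abscissa determines the neighbor $h$ of $f$.
\end{proof}

\subsection{Discs}
We need some standard facts from plane geometry. They use the planarity of the Delaunay graph
of a finite set $M\subset\C$: at most $3|M|$ pairs of points are cut out of $M$ by closed
discs, and the Voronoi cells of $M$ have at most $6|M|$ sides in total.

\begin{lemma}\label{L:discs}
Let $s\ge2$ be an integer and let $A\subset\C$ have $k\ge s$ elements. For $\xi\in A$ let
$B(\xi)$ be the smallest closed disc centered at $\xi$ which contains at least $s$ points of $A$.
\begin{enumerate}
\item Every point of $\C$ belongs to at most $7s$ of the discs $B(\xi)$.
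\item The plane can be covered by regions, each with a marked point, with the following
properties. Each region is an intersection of closed half-planes, and the number of these
half-planes, summed over all regions, is $O((k/s)\log k)$. If $\xi,\eta\in A$ lie in a region
with marked point $c$ and $|\eta-c|\le|\xi-c|$, then $\eta\in B(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in\C$ and divide $\C\setminus\{z\}$ into seven equal sectors with vertex $z$. Among the
points $\xi\in A$ of one sector with $z\in B(\xi)$, let $\xi_0$ be farthest from $z$. Since the
angle is less than $\pi/3$, all of these points satisfy $|\xi-\xi_0|<|z-\xi_0|$. They lie in
the interior of $B(\xi_0)$, which contains at most $s-1$ points of $A$. Allowing for $\xi=z$,
we get at most $7(s-1)+1$ discs. This proves (1).

Pick $\lfloor (k/s)\log k\rfloor+1$ points of $A$ independently and uniformly at random. A given
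disc $B(\xi)$ is missed with probability less than $1/k$. So there is a set $M$ of
$O((k/s)\log k)$ points meeting all the discs. Cut the closed Voronoi cell of each $c\in M$ by
six closed sectors of angle $\pi/3$ with vertex $c$, and mark the resulting regions with $c$.
They are defined by at most $48|M|$ half-planes in total. Let $\xi,\eta$ be as in (2). Then
$|\eta-\xi|\le|c-\xi|$ because of the angle, and $c\in B(\xi)$ because $c$ is a point of $M$
nearest to $\xi$. Hence $\eta\in B(\xi)$.
\end{proof}

The next lemma is an instance of the sampling argument of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{L:CS}
Let $U$ be a finite family of points of $\C$, repetitions allowed, and let $\nu\ge2$. At most
$12\nu|U|$ pairs of members of $U$ lie in a closed disc containing at most $\nu$ members of $U$.
\end{lemma}

\begin{proof}
Fix such a disc for each of these pairs. After enlarging the discs slightly and perturbing the
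points, we may assume that the points are distinct. Keep each point independently with
probability $1/\nu$. With probability at least $\nu^{-2}(1-1/\nu)^\nu\ge1/(4\nu^2)$, the points
kept in the disc of a given pair are exactly the two points of that pair. The expected number of
pairs for which this happens is at most $3|U|/\nu$, by planarity.
\end{proof}

\section{Intersections of involutive lines}\label{S:intersections}

\subsection{Polynomial partitions}
Identify $V$ with $\R^6$ and regard it as the set of real points of $\C^6$. The degree of an
algebraic subset of $\C^6$ is the sum of the degrees of its irreducible components. Besides
B\'ezout's inequality, we use the following three results.
\begin{itemize}
\item[(P1)] There is a constant $C_0\ge1$ with the following property. For $1\le j\le 6$, a
finite set $S\subset\R^j$ and an integer $D\ge1$, there is a nonzero real polynomial $\Theta$
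of degree at most $D$ such that each connected component of $\R^j\setminus\{\Theta=0\}$
contains at most $C_0|S|/D^j$ points of $S$ \cite[Theorem 4.1]{GK}.
\item[(P2)] Let $Y\subset\C^6$ have dimension at most $e$ and degree at most $\delta$, and let
$\Theta$ be a real polynomial of degree at most $D$. Then $(Y\cap\R^6)\setminus\{\Theta=0\}$ has
$O_\delta(D^e)$ connected components \cite[Theorem A.2]{ST}.
\item[(P3)] The singular locus of an irreducible variety of degree at most $\delta$ in $\C^6$ is
contained in an algebraic set of smaller dimension and of degree $O_\delta(1)$
\cite[Section 4]{ST}.
\end{itemize}

\subsection{Decompositions of a tangency graph}
Fix a tangency graph on $\cL$ and an integer $\mu\ge1$.

\begin{dfn}
A decomposition of a subset $S\subset\cL$ consists of
\begin{itemize}
\item a partition of $S$ into sets of at most $\mu$ elements, called groups;
\item for each $h\in\cL$, a collection of pairwise disjoint sets of neighbors of $h$, called the
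pieces of $h$, each of which is contained in a group.
\end{itemize}
\end{dfn}

An ordered pair $(f,h)$ of adjacent vertices with $f\in S$ is \emph{omitted} if $f$ lies in no
piece of $h$. A closed half-plane of $\C$ \emph{splits} a set of neighbors of $h$ if it contains
the abscissa $\xi(f,h)$ for some, but not all, of the elements $f$ of that set. The
decomposition has \emph{cost} at most $(a,b)$ if every $h$ has at most $a$ pieces, of which any
closed half-plane splits at most $b$. Decompositions of disjoint sets combine to a decomposition
of their union, and the bounds on their costs add up.

\begin{prop}\label{P:decomposition}
Let $\eps>0$, $0\le j\le 6$ and $\delta\ge1$. There is a constant $C=C(\eps,j,\delta)$ with the
following property. Suppose that $S\subset\cL$ lies on an algebraic set $W\subset\C^6$ of
dimension at most $j$ and degree at most $\delta$, and that $|S|\le r\mu$ with $r\ge1$. Then $S$
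has a decomposition of cost at most
\[
\bigl(Cr^{2/3+\eps},\,Cr^{1/2+\eps}\bigr)
\]
which omits at most $2j$ pairs $(f,h)$ for each $f\in S$.
\end{prop}

\begin{proof}
We use induction on $j$. If $j=0$ then $|S|\le\delta$, and we take singletons as groups and
pieces. Let $j\ge1$. The components of $W$ can be treated separately, so assume that $W$ is
irreducible of dimension $j$. If $W$ differs from its complex conjugate $\overline W$, then
$S\subset W\cap\overline W$ and the induction hypothesis applies. By (P3), it also applies to
the points of $S$ which are singular on $W$. We may therefore assume that $W=\overline W$ and
that $S$ consists of smooth points. The tangent space of $W$ at $f\in S$ is then the
complexification of a real subspace $T_f\subset V$ of real dimension $j$.

\smallskip
\emph{Transverse pairs.}
For $h\in\cL$ let $\Gamma_h\subset\C^6$ be defined by the real and imaginary parts of
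$f\mapsto\disc(f-h)$. It contains the neighbors of $h$. At a neighbor $f=h+t(x-\xi)^2$ the
differential of this function is $P\mapsto-4tP(\xi)$. Its kernel is
$H_\xi=\{P\in V: P(\xi)=0\}$. Call the pair $(f,h)$ \emph{transverse} if
\[
\dim_\R(T_f\cap H_{\xi(f,h)})\le 2j/3 .
\]
In this case every irreducible component of $W\cap\Gamma_h$ through $f$ has dimension at most
$2j/3$, since the same is true of the Zariski tangent space at $f$.

For each $f$, at most two pairs $(f,h)$ are not transverse. Otherwise there would be three
distinct numbers $\xi$ for which $T_f\cap H_\xi$ has codimension less than $j/3$ in $T_f$. These
three subspaces would share a nonzero element, that is, a nonzero polynomial of degree at most
two with three roots.

It now suffices to find a decomposition of the required cost which omits at most $2(j-1)$
transverse pairs for each $f$. We keep $W$ fixed and prove this, for all sets $S\subset\cL$ of
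smooth points of $W$, by induction on $\lceil\log_2r\rceil$. Let $D$ be an integer with
$D^j\ge2C_0$, to be chosen in terms of $\eps$ and $\delta$. If $r\le D^j$, divide $S$
arbitrarily into at most $D^j$ groups, and intersect them with the set of neighbors of $h$ to
get the pieces of $h$. This works provided $C\ge D^j$. From now on let $r>D^j$.

\smallskip
\emph{Cells.}
A general real linear map $\pi:\C^6\to\C^j$ is injective on $S$ and dominant on $W$. Apply (P1)
to $\pi(S)$ to obtain $\Theta$, and put $Z=\{\Theta\circ\pi=0\}$. The set $W\cap Z$ has
dimension at most $j-1$ and degree at most $\delta D$. We decompose $S\cap Z$ by the induction
on $j$, with constant $C'=C(\eps,j-1,\delta D)$.

The connected components of $\R^j\setminus\{\Theta=0\}$ divide $S\setminus Z$ into subsets,
which we call cells. Each has at most $r'\mu$ elements, where $r'=C_0r/D^j\in[1,r/2]$. We
decompose each cell by the induction on $r$.

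\smallskip
\emph{Classes.}
Fix $h$. To each $f\in S\setminus Z$ such that $(f,h)$ is transverse, assign an irreducible
component $Y$ of $W\cap\Gamma_h$ through $f$, and the connected component $K$ of
$(Y\cap\R^6)\setminus Z$ containing $f$. The elements with the same $(Y,K)$ form a
\emph{class}. Each class is contained in a cell. Since $\dim Y\le 2j/3$ and
$\deg(W\cap\Gamma_h)\le4\delta$, (P2) shows that there are at most $C_1D^{2j/3}$ classes, where
$C_1$ depends only on $\delta$.

Consider a half-plane $\Pi=\{\xi:\re(\lambda\xi)\ge\tau\}$. Writing $f-h=ax^2+bx+c$, define a
real polynomial of degree two on $V$ by
\[
\psi(f)=-\re(\lambda b\bar a)-2\tau|a|^2 .
\]
For a neighbor $f$ of $h$ we have $\xi(f,h)=-b/(2a)$, so $\xi(f,h)\in\Pi$ if and only if
$\psi(f)\ge0$. Suppose that $\Pi$ splits the class of $(Y,K)$. Then $\psi$ is not identically
zero on $Y$, but it vanishes somewhere on the connected set $K$. Hence $K$ contains a connected
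component of $(Y\cap\{\psi=0\}\cap\R^6)\setminus Z$. Moreover, as $j\le6$,
\[
\dim\,(Y\cap\{\psi=0\})\le 2j/3-1\le j/2 .
\]
By (P2), after increasing $C_1$, at most $C_1D^{j/2}$ classes are split by $\Pi$.

\smallskip
\emph{Conclusion.}
Keep all the groups constructed so far. As pieces of $h$ take those coming from $S\cap Z$,
together with the nonempty intersections of a class with a piece coming from its cell. No
further transverse pair is omitted. If such an intersection is split by $\Pi$, then so are both
the class and the piece. So the two components of the cost, which correspond to $\theta=2/3$
and $\theta=1/2$, are at most
\[
C'r^{\theta+\eps}+C_1D^{j\theta}\cdot C\,(r')^{\theta+\eps}
=\bigl(C'+C\,C_1C_0^{\theta+\eps}D^{-j\eps}\bigr)r^{\theta+\eps}.
\]
Choose $D$ so large that $C_1C_0^{2/3+\eps}D^{-j\eps}\le1/2$, and then take
$C\ge\max\{2C',D^j\}$. This closes the induction.
\end{proof}

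\subsection{Bound on the number of intersections}

\begin{thm}\label{T:intersections}
For every $\eps>0$, any set $\cL$ of $n$ involutive lines in $\PP^3$ satisfies
$I(\cL)=O_\eps(n^{25/17+\eps})$.
\end{thm}

\begin{proof}
Assume $n\ge2$. By \eqref{E:graph} it suffices to bound the number $E$ of edges of a tangency
graph on $\cL$. All implied constants depend only on $\eps$. Put $r=n^{12/17}$ and
$\mu=\lceil n/r\rceil$, and let $s\ge2$ be an integer to be chosen later. Decompose $\cL$ by
Proposition \ref{P:decomposition}, with $W=\C^6$.

For a vertex $f$ of degree at least $s$, apply Lemma \ref{L:discs} to the set of abscissas of
all the edges at $f$. We obtain discs $B_f(\xi)$ and a covering of $\C$ by regions, which we
call the regions of $f$. At most $ns$ edges have an end of degree less than $s$. Write each of
the other edges as an ordered pair $(f,h)$ such that
\begin{equation}\label{E:orientation}
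B_h(\xi)\subset B_f(\xi),\qquad \xi=\xi(f,h).
\end{equation}
This is possible because the two discs are concentric. At most $12n$ of these oriented edges are
omitted by the decomposition.

\smallskip
\emph{Blocks.}
Let $h$ have degree at least $s$. We divide its pieces into \emph{blocks}, each attached to a
region of $h$ which contains all its abscissas. If the abscissas of a piece lie in a single
region, the piece is one block. Otherwise we assign each of its elements to a region containing
the corresponding abscissa, and form one block for each region used. In the second case, every
region used has a defining half-plane which splits the piece. So $h$ has
\[
O\Bigl(r^{2/3+\eps}+\frac{\deg h}{s}\,r^{1/2+\eps}\log n\Bigr)
\]
blocks. From each block remove the two elements whose abscissas are closest to the marked point
of its region, or all the elements if there are fewer than two. Call an oriented edge $(f,h)$
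\emph{good} if $f$ belongs to a block of $h$ and has not been removed from it.

Let $(f,h)$ be good, with abscissa $\xi$, and let $g,g'$ be the elements removed from its block.
They are neighbors of $h$ and belong to the group of $f$. By Lemma \ref{L:discs}(2), both
$\xi(g,h)$ and $\xi(g',h)$ lie in $B_h(\xi)$. By Lemma \ref{L:neighbors}(1) and
\eqref{E:orientation}, each of $g-f$ and $g'-f$ has a root in $B_f(\xi)$.

\smallskip
\emph{Good edges.}
Fix $f$. Let $U$ be the family of the roots of the polynomials $g-f$, where $g\neq f$ runs over
the group of $f$, each root being labeled by $g$. Then $|U|\le2\mu$. Put $\nu=2\sqrt s$.

By Lemma \ref{L:discs}(1), at most $7s|U|/\nu$ of the discs $B_f(\xi)$ contain more than $\nu$
members of $U$. Every good edge $(f,h)$ whose disc is not one of these gives a pair of members
of $U$ of the kind counted in Lemma \ref{L:CS}. The labels $g,g'$ of this pair are distinct,
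and $h$ is a common neighbor of $f,g,g'$. By Lemma \ref{L:neighbors}(2), each pair arises from
at most two edges. So the number of good edges $(f,h)$ is at most
\[
7s|U|/\nu+24\nu|U|=O(\mu\sqrt s).
\]

\smallskip
Summing all the contributions and using $\sum_h\deg h=2E$, we find a constant $C_2\ge2$ such that
\[
E\le C_2\Bigl(ns+nr^{2/3+\eps}+\frac{E}{s}\,r^{1/2+\eps}\log n+\frac{n^2}{r}\sqrt s\Bigr).
\]
Take $s=\lceil 2C_2r^{1/2+\eps}\log n\rceil$. The third term then contributes at most $E/2$.
Since $r^{2/3}=nr^{-3/4}=n^{8/17}$, the other three terms are $O(n^{25/17+\eps})$.
\end{proof}

\section{Involutive lines on smooth surfaces}\label{S:surfaces}

\subsection{Singularities of the induced foliation}
Let $X\subset\PP^3$ be a smooth surface of degree $d\ge3$, let $\cL$ be the set of its
involutive lines, and put $N=|\cL|$. The contact form
$\omega\in H^0(\PP^3,\Omega^1_{\PP^3}(2))$ pulls back to a section $\omega_X$ of
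$\Omega^1_X(2)$. By \cite[Lemma 5.4]{FP}, the zero scheme $\Sigma$ of $\omega_X$ is finite, of
length
\[
z_d=c_2(\Omega^1_X(2))=d(d^2-2d+2).
\]
The following lemma extends the count behind \cite[Theorem 3]{FP} to lines which may meet.

\begin{lemma}\label{L:count}
There are at most $z_d$ points with $k_p\ge2$, and each line of $\cL$ contains at most $d$ of
them. Moreover,
\begin{equation}\label{E:count}
dN\le z_d+I(\cL).
\end{equation}
\end{lemma}

\begin{proof}
For $L\in\cL$, the restriction of $\omega_X$ to $L$ is a nonzero section of the subbundle
$N^*_{L/X}(2)$ of $\Omega^1_X(2)|_L$. Since $L^2=2-d$, this line bundle has degree $d$. Hence
the scheme $\Sigma\cap L$ has length $d$.

Suppose that $L,L'\in\cL$ meet at $p$. Choose local coordinates on $X$ with $L=\{y=0\}$ and
$L'=\{x=0\}$. In a local trivialization
\[
\omega_X=yA\,dx+xB\,dy
\]
with $A$ and $B$ holomorphic. Thus $p\in\Sigma$, which proves the first sentence of the lemma.
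It also follows that $T_pX$ is the contact plane at $p$, on which $d\omega$ is nondegenerate.
Therefore $A(p)\ne B(p)$, and one of these two numbers is nonzero. So one of the schemes
$\Sigma\cap L$ and $\Sigma\cap L'$ has length one at $p$.

Consequently, at most one of the lines through a point $p\in\Sigma$ meets $\Sigma$ with length
greater than one at $p$. If $k_p\ge1$ we deduce that
\[
\sum_{L\ni p}\length_p(\Sigma\cap L)\le\length_p\Sigma+k_p-1 .
\]
Summing over $p$ gives \eqref{E:count}.
\end{proof}

\subsection{The asymptotic value}

\begin{thm}[Theorem \ref{T:asymptotic} of the introduction]\label{T:main}
For $d\ge3$ and $\eps>0$ one has $d^2+d\le\ell_i(d)\le d^2+O_\eps(d^{33/17+\eps})$. If $d$ is
even then $\ell_i(d)\ge d^2+2d$.
\end{thm}

\begin{proof}
We know that $N\le3d^2$ by \cite[Theorem 2]{FP}. Theorem \ref{T:intersections} therefore gives
$I(\cL)=O_\eps(d^{50/17+\eps})$, and \eqref{E:count} yields
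\[
N\le d^2-2d+2+O_\eps(d^{33/17+\eps}).
\]

For the lower bounds we use a classical family of surfaces, see \cite{BS}. Let $\phi$ be a
binary form of degree $d$ with simple roots. The surface $\{\phi(u)=\phi(v)\}$, where
$u,v\in\C^2$, is smooth. Take the symplectic form $du_0\wedge du_1-dv_0\wedge dv_1$. The $d^2$
lines joining $(u,0)$ to $(0,v)$, with $\phi(u)=\phi(v)=0$, are involutive and lie on the
surface. The same holds for the lines $\{v=gu\}$ with $g\in\mathrm{SL}_2(\C)$ and
$\phi\circ g=\phi$. For $\phi=u_0^d+u_1^d$ and $\zeta^d=1$, we can take
$g(u)=(\zeta u_0,\zeta^{-1}u_1)$. If $d$ is even we can also take
$g(u)=(\zeta u_1,-\zeta^{-1}u_0)$.
\end{proof}

\subsection{A bound in every degree}
We use the following case of Langer's inequality \cite[Theorem 0.1 and Section 8]{Langer}. Let
$Y$ be a smooth projective surface and let $\Delta=\sum a_iD_i$ be a $\mathbb Q$-divisor with
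simple normal crossing support and $0\le a_i\le1$. If a multiple of $K_Y+\Delta$ is effective,
then
\begin{equation}\label{E:BMY}
(K_Y+\Delta)^2\le3\Bigl(c_2(Y)-\sum_ia_i\,\chi_{\mathrm{top}}(D_i)
+\sum_{i<j}a_ia_j\,D_i\cdot D_j\Bigr).
\end{equation}
Inequalities of this type were applied to lines on surfaces by Miyaoka \cite{Miyaoka}. Here we
combine \eqref{E:BMY} with Lemma \ref{L:count}.

\begin{thm}[Theorem \ref{T:uniform} of the introduction]
For $d\ge3$ one has $\ell_i(d)\le\frac83d^2-4d$. Moreover, $\ell_i(3)=12$.
\end{thm}

\begin{proof}
Suppose first that $d\ge4$. Let $Y\to X$ be the blow-up of the points with $k_p\ge3$. Denote by
$E_p$ the exceptional curves and by $\widetilde L$ the strict transforms of the lines. Set
\[
\Delta=\alpha\sum_{L\in\cL}\widetilde L+\beta\sum_pE_p,\qquad \alpha=\tfrac34,\quad\beta=\tfrac78 .
\]
Since $K_Y$ is effective, \eqref{E:BMY} applies. We have $3c_2(X)-K_X^2=2d(d-1)^2$, and each
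blow-up increases $3c_2-K^2$ by $4$. If $L$ contains $b_L$ of the blown-up points, then
$K_Y\cdot\widetilde L=d-4+b_L$ and $\widetilde L^2=2-d-b_L$. Expanding \eqref{E:BMY}, we get
\begin{equation}\label{E:expanded}
N\bigl(2\alpha(d-1)-\alpha^2(d-2)\bigr)\le2d(d-1)^2+\sum_{k_p\ge2}c_p ,
\end{equation}
where $c_p=\alpha^2$ if $k_p=2$, and
\[
c_p=(2-\beta)^2-\alpha(2-\beta)k_p+\alpha^2k_p=\tfrac9{64}(9-2k_p)\qquad\text{if }k_p\ge3 .
\]
In both cases $c_p\le\frac9{64}\bigl(5-(k_p-1)\bigr)$. Lemma \ref{L:count} now gives
\[
\sum_{k_p\ge2}c_p\le\tfrac9{64}\bigl(5z_d-I(\cL)\bigr)\le\tfrac9{64}(6z_d-dN).
\]
Substituting in \eqref{E:expanded} and multiplying by $64$, we obtain
\begin{align*}
(69d-24)N&\le d\,(182d^2-364d+236)\\
&=(69d-24)\bigl(\tfrac83d^2-4d\bigr)-d\,(2d^2+24d-140).
\end{align*}
This proves the bound for $d\ge5$. For $d=4$ it reads $252N\le6768$, so $N\le26<80/3$.

Now let $d=3$, so that $z_3=15$ and $k_p\le3$ for all $p$. If $k_p\le2$ everywhere, then
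$I(\cL)\le15$ and \eqref{E:count} gives $N\le10$. Otherwise three lines $L_1,L_2,L_3\in\cL$
pass through a point $p$ and form the section of $X$ by its tangent plane at $p$. Every other
line of $\cL$ meets some $L_i$ away from $p$. By Lemma \ref{L:count}, $L_i$ contains at most two
points $q\ne p$ with $k_q\ge2$. At most one of them has $k_q=3$, because a line on a smooth
cubic surface contains at most two Eckardt points. (These are ramification points of the double
cover of $\PP^1$ defined on the line by the residual conics.) Hence $N\le3+3(2+1)=12$. The
reverse inequality $\ell_i(3)\ge12$ is part of Theorem \ref{T:main}.
\end{proof}

\begin{remark}\label{R:open}
We do not know $\ell_i(d)$ for any $d\ge4$. The results above give $24\le\ell_i(4)\le26$. The
Fermat surfaces are not always the best examples of the form $\phi(u)=\phi(v)$. Klein's
invariants of degrees $6$, $8$ and $12$ for the binary polyhedral groups of orders $24$, $48$
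and $120$ give $\ell_i(d)\ge2d(d-1)$ in these three degrees.

It is natural to ask whether $\ell_i(d)=d^2+O(d)$. This cannot be proved by improving Theorem
\ref{T:intersections} alone. Indeed, the polynomials $ax^2+bx+c$ with integer coefficients
$a\in\{0,1\}$, $|b|\le k$, $|c|\le k^2$ form a set $\cL$ with $|\cL|\asymp k^3$ and
$I(\cL)\asymp k^4$.
\end{remark}

\section{Disjoint involutive planes}\label{S:planes}

Use coordinates $x_0,\dots,x_m,y_0,\dots,y_m$ on $\PP^{2m+1}$ and the symplectic form
$\sum dx_i\wedge dy_i$. Put $q=d-1\ge2$ and
\[
F=\sum_{i=0}^{m-1}\bigl(x_i^qx_{i+1}-y_i^qy_{i+1}\bigr)+
\begin{cases}
x_m^qx_0-y_m^qy_0&\text{if $m$ is even,}\\
x_m^qy_0-y_m^qx_0&\text{if $m$ is odd.}
\end{cases}
\]
For $m=1$ this defines the surface of \cite{Rams}, up to a rescaling of the coordinates.

\begin{thm}[Theorem \ref{T:planes} of the introduction]
The hypersurface $\{F=0\}$ is smooth and contains $q^{m+1}+1$ pairwise disjoint involutive
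$m$-planes.
\end{thm}

\begin{proof}
Consider a polynomial $G=\sum_{i\in\mathbb Z/n}M_i$, where $n\ge3$ and $M_i=\pm w_i^qw_{i+1}$.
At a critical point of $G$ we have $\pm qw_i^{q-1}w_{i+1}\pm w_{i-1}^q=0$ for all $i$. If some
$w_i$ vanishes then so does $w_{i-1}$, and hence all the coordinates vanish. If none vanishes,
multiplying by $w_i$ gives $M_{i-1}=-qM_i\ne0$ for all $i$. Then $(-q)^n=1$, which is absurd.
So the origin is the only critical point of $G$. For $m$ odd, $F$ is a polynomial of this kind.
For $m$ even, it is a sum of two of them in disjoint sets of variables. Thus $\{F=0\}$ is smooth.

For each $\zeta$ with $\zeta^{q^{m+1}+1}=1$, put $a_i=\zeta^{(-q)^i}$ and
\[
P_\zeta=\{y_i=a_ix_i,\ 0\le i\le m\}.
\]
This $m$-plane is involutive. We have $a_i^qa_{i+1}=1$ for $i<m$. Moreover $a_m^qa_0=1$ if $m$
is even, and $a_m^q=a_0$ if $m$ is odd. Hence $F$ vanishes on $P_\zeta$. Finally, $q$ is prime
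to $q^{m+1}+1$, so for each $i$ distinct values of $\zeta$ give distinct values of $a_i$. The
planes $P_\zeta$ are therefore pairwise disjoint.
\end{proof}

\end{document}
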